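\pdfoutput=1
\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Faithful Functors, Exterior Algebras, and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ndim}{Ndim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be a regular Noetherian scheme, a variety with rational singularities, or a compact complex manifold. We prove that if $X$ is any Noetherian scheme or complex analytic space, then a faithful exact functor $\Perf(X) \to D^b_{coh}(Y)$ forces $\dim(X) \leq \dim(Y)$. For smooth $X$ no functor is needed: if a single object of $D^b_{coh}(Y)$ has the Ext algebra of a point on a smooth $n$-fold, then $n \leq \dim(Y)$.
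\end{abstract}

Our goal is Theorems \ref{thm-faithful} and \ref{thm-object}. Each of them strengthens \cite[Theorem 2]{Ola21b}, which gives $\dim(X) \leq \dim(Y)$ for smooth proper varieties related by a fully faithful, exact, linear functor $D^b_{coh}(X) \to D^b_{coh}(Y)$. That result was extended to smooth proper tame stacks in \cite[Theorem 1.3]{Pen24}, and in \cite[Proposition 4.4]{DLM25} to proper complex varieties with rational singularities, for fully faithful integral transforms preserving perfect complexes. Fourier--Mukai equivalences of proper algebraic spaces are treated in \cite{Lan26}. Theorem \ref{thm-faithful} needs no properness, base field, fullness, kernel or adjoint, and no condition on the singularities of $X$. Theorem \ref{thm-object} uses only the Ext algebra of one object in a range of degrees, and it is sharp for every such range. Some restriction on the singularities of $Y$ is unavoidable in Theorem \ref{thm-faithful}, as we show by an example.

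We keep the plan of \cite{Ola21b}, which is credited there to Pirozhkov: find a monotone invariant and bound it from both sides. We replace the countable Rouquier dimension by the invariant below, and very general points by infinitesimal neighborhoods of one point. For a set $S$ of objects of a triangulated category, let $[S]$ be the closure of $S \cup \{0\}$ under extensions. An \emph{$H$-ghost} is a morphism which the functor $H$ sends to zero. An abelian category is \emph{Noetherian} if all its objects are.

\begin{definition}
The \emph{Noetherian ghost dimension} $\Ndim(\mathcal{T})$ of a triangulated category $\mathcal{T}$ is the infimum of the integers $d \geq 0$ with the following property. For every finite set $S$ of objects, there is a cohomological functor $H$ from $\mathcal{T}$ to a Noetherian abelian category such that every composition $K_0 \to \cdots \to K_{d+1}$ of $H$-ghosts between objects of $[S]$ is zero.
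\end{definition}

Monotonicity now requires neither fullness nor an adjoint:

\begin{lemma}
\label{lemma-monotone}
If $F : \mathcal{T}' \to \mathcal{T}$ is exact and faithful, then $\Ndim(\mathcal{T}') \leq \Ndim(\mathcal{T})$.
\end{lemma}

\begin{proof}
If $H$ works for $F(S)$, then $H \circ F$ works for $S$.
\end{proof}

The upper bound rests on a version of \cite[Theorem 1]{Ola21a} for $t$-structures; see also \cite[Proposition 4.5]{Chr98}.

\begin{lemma}
\label{lemma-ghost}
Let $\mathcal{T}$ have a bounded $t$-structure such that $\Hom(M, M'[i]) = 0$ for all $M, M'$ in the heart and all $i > d$. Then any composition of $d+1$ morphisms which vanish on all cohomology objects is zero. In particular, if the heart is Noetherian, then $\Ndim(\mathcal{T}) \leq d$.
\end{lemma}

\begin{proof}
If $g : K \to L$ vanishes on cohomology, then $\tau_{\leq q} g$ lifts to a map $\tau_{\leq q}K \to \tau_{\leq q-1}L$. These lifts commute with the transition maps in $q$, since both resulting maps $\tau_{\leq q-1}K \to \tau_{\leq q-1}L$ lie over $g$ and hence equal $\tau_{\leq q-1}g$. So a composition $h : K \to L$ of $d+1$ such morphisms lifts to compatible maps $h_q : \tau_{\leq q}K \to \tau_{\leq q-d-1}L$. We have $h_q = 0$ for $q \ll 0$. If $h_{q-1} = 0$, then $h_q$ factors through a map $H^q(K)[-q] \to \tau_{\leq q-d-1}L$, which vanishes by hypothesis. Thus all $h_q$ vanish, and $h = h_q$ for $q \gg 0$. For the last assertion take $H = \bigoplus_q H^q$.
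\end{proof}

\begin{thm}
\label{thm-upper}
We have $\Ndim(D^b_{coh}(Y)) \leq \dim(Y)$ in each of the following cases:
\begin{itemize}
\item[(a)] $Y$ is a regular Noetherian scheme.
\item[(b)] $Y$ is a compact complex manifold.
\item[(c)] $Y$ is a normal Noetherian scheme, and there is a morphism $f : Y' \to Y$ from a regular Noetherian scheme with $\dim(Y') \leq \dim(Y)$ such that $\mathcal{O}_Y \to \mathbf{R}f_*\mathcal{O}_{Y'}$ has a left inverse. This includes varieties with rational singularities.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $d = \dim(Y)$ is finite. In cases (a) and (b), coherent sheaves form a Noetherian category, and their cohomology vanishes above the dimension of their support (for (b) see \cite[Chapters II and IX]{Dem}). By regularity, the support of $\mathcal{E}xt^q(\mathcal{F}, \mathcal{G})$ has dimension at most $d-q$ for coherent $\mathcal{F}, \mathcal{G}$. The local-to-global spectral sequence gives $\Ext^i(\mathcal{F}, \mathcal{G}) = 0$ for $i > d$, so Lemma \ref{lemma-ghost} applies.

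In case (c), given $S$, choose $u \leq v$ with $[S] \subset D^{[u,v]}_{coh}(Y)$ and put
$$
G = \tau_{\geq u-d}\,\mathbf{L}f^*, \qquad H = \bigoplus_{i=u-d}^{v} \mathcal{H}^i \circ \mathbf{L}f^* .
$$
By Lemma \ref{lemma-ghost} on $Y'$, the functor $G$ kills any composition of $d+1$ $H$-ghosts in $[S]$. It therefore suffices to show that the natural map $K \to \mathbf{R}f_*G(K)$ has a left inverse for $K \in [S]$. The projection formula gives a left inverse $\mathbf{R}f_*\mathbf{L}f^*K \to K$ of the unit. Since $\mathbf{R}f_*$ has cohomological dimension at most $d$, the complex $\mathbf{R}f_*\tau_{<u-d}\,\mathbf{L}f^*K$ lies in degrees $<u$ and has no nonzero map to $K$. Hence the left inverse factors through $\mathbf{R}f_*G(K)$.
\end{proof}

Both of our lower bounds come from one lemma, for which we fix some notation. Let $A$ be a ring, not necessarily commutative, and let $I$ be a two-sided ideal. Put $A_0 = A/I$, and $I^s = A$ for $s \leq 0$. Modules are left modules unless we say otherwise. We assume:
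\begin{itemize}
\item[(i)] $\gr_I A$ is a commutative polynomial ring $A_0[t]$ on the classes of elements $t_1, \dots, t_n \in I$, where $n \geq 1$.
\item[(ii)] $A_0$ has a free resolution $P$ with $P_j = A \otimes_{\mathbf{Z}} \bigwedge^j \mathbf{Z}^n$, whose matrices are congruent modulo $I^2$ to those of the Koszul complex on $t_1, \dots, t_n$. For $a \geq 1$ the subcomplex $P^{(a)}$ with terms $I^{a-j}P_j$ is exact.
\end{itemize}
The basic example is $A = \mathbf{Z}[t_1, \dots, t_n]$ with $I = (t_1, \dots, t_n)$. Let $\mathcal{E}$ be the category of modules having a finite filtration with quotients isomorphic to $A_0$. The resolution $P$ has a Yoneda class $\kappa \in \Ext^n_A(A_0, A)$. For $N, b \geq 1$ we denote its image under the two quotient maps by
$$
\theta_{N,b} \in \Ext^n_A(A/I^N, A/I^b).
$$
By a $\delta$-functor on $\mathcal{E}$ we mean additive functors $T^i$, $i \in \mathbf{Z}$, with natural long exact sequences attached to the short exact sequences whose terms are in $\mathcal{E}$.

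\begin{lemma}
\label{lemma-key}
Let $T^*$ be a $\delta$-functor from $\mathcal{E}$ to a Noetherian abelian category $\mathcal{A}$. There is an $N$ such that for all large $b$, the class $\theta_{N,b}$ is the Yoneda product of $n$ short exact sequences
$$
\xi_j : \quad 0 \to M_{j+1} \to M'_j \to M_j \to 0 \qquad (0 \leq j < n)
$$
in $\mathcal{E}$ whose connecting maps $\partial_j : T^j(M_j) \to T^{j+1}(M_{j+1})$ are zero.
\end{lemma}

\begin{proof}
We begin with a stabilization argument modeled on the proof of the theorem on formal functions, see \cite[Chapitre 0, 13.7]{EGA}. A \emph{graded module} will mean a sequence $W = (W(s))_{s \geq 0}$ of objects of $\mathcal{A}$ with $n$ commuting operators of degree one. Right multiplication by the $t_l$ makes
$$
W^i(s) = T^i(I^s/I^{s+1})
$$
a graded module, and $W^i = T^i(A_0) \otimes \mathbf{Z}[t]$ by (i) and additivity. It is Noetherian by the usual proof of Hilbert's basis theorem. Indeed, fix a monomial order. A graded submodule has, for each monomial $\mu$, a subobject of $T^i(A_0)$ of leading coefficients at $\mu$, and this can only grow when $\mu$ is replaced by a multiple. Each step of a strictly increasing chain of submodules enlarges this subobject for some $\mu$. If the chain were infinite, Dickson's lemma would give infinitely many steps whose monomials successively divide each other, and so an infinite strictly increasing chain in $T^i(A_0)$.

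For $r \geq 0$ define graded submodules of $W^i$ by
$$
Z^i_r(s) = \im\big(T^i(I^s/I^{s+r+1}) \to W^i(s)\big), \qquad
B^i_r(s) = \ker\big(W^i(s) \to T^i(I^{s-r}/I^{s+1})\big).
$$
The long exact sequences show that $B^i_{r'} \subset Z^i_r$ for all $r, r'$. They also show that if we filter $T^i(I^a/I^b)$ by the images of $T^i(I^s/I^b)$, then the graded pieces are
\begin{equation}
\label{equation-pieces}
Z^i_{b-s-1}(s)/B^i_{s-a}(s) \qquad (0 \leq a \leq s < b).
\end{equation}
Let $U$ and $V$ be the images of $T^i(I^{s+1}/I^{s+r+1})$ and $T^i(I^s/I^{s+r+2})$ in $L = T^i(I^s/I^{s+r+1})$. Then $L/U = Z^i_r(s)$, and the connecting map identifies $L/V$ with $B^{i+1}_{r+1}(s+r+1)$. Dividing by the images of $V$ and $U$ respectively gives
\begin{equation}
\label{equation-ZB}
(Z^i_r/Z^i_{r+1})(s) \cong L/(U+V) \cong (B^{i+1}_{r+1}/B^{i+1}_r)(s+r+1).
\end{equation}
The $B^i_r$ increase with $r$, so there is a $c$ with $B^i_r = B^i_c$ for $r \geq c$ and $0 \leq i \leq n$. By (\ref{equation-ZB}), we have $Z^i_r = Z^i_c$ and $L = U+V$ for $r \geq c$ and $0 \leq i < n$. Thus there are only finitely many graded modules $Z^i_r/B^i_{r'}$ with $0 \leq i < n$. Their Koszul homology is Noetherian and killed by the $t_l$, so it vanishes in large degrees. Fix $a \geq n$ such that all their Koszul complexes are exact in internal degrees $\geq a$. Put $N = a+c$ and let $b > N$.

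Consider the exact complex $C = P^{(a)}/P^{(b)}$, and let $0 \leq i < n$. Filter the complex $T^i(C)$, formed term by term, by the images of $T^i(P^{(s)}/P^{(b)})$ for $a \leq s \leq b$. By (ii) and (\ref{equation-pieces}), the graded piece with index $s$ is the degree $s$ part of the Koszul complex of $Z^i_{b-s-1}/B^i_{s-a}$. Hence $T^i(C)$ is exact.

For $1 \leq j \leq n$ put $M_j = \im(C_j \to C_{j-1})$, so that $M_1 = C_0 = I^a/I^b$ and $M_n \cong C_n$. These modules lie in $\mathcal{E}$, because $C$ is an iterated extension of complexes obtained from split exact complexes of finite free abelian groups by tensoring with $A_0$. For $1 \leq j < n$ let $\xi_j$ be the sequence $0 \to M_{j+1} \to C_j \to M_j \to 0$. We show $\partial_j = 0$ by induction. The map $T^j(M_j) \to T^j(C_{j-1})$ is injective: it is the identity if $j = 1$, and otherwise its kernel is the image of $\partial_{j-1}$. It lands in the cycles of the exact complex $T^j(C)$. So $T^j(C_j) \to T^j(M_j)$ is surjective, and $\partial_j = 0$.

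Let $\xi_0$ be the pullback of $0 \to I^a/I^b \to A/I^b \to A/I^a \to 0$ to $M_0 = A/I^N$. For $e \geq N$, the equalities $L = U+V$ with $s = 0, \dots, a-1$ and $r = e-s-1 \geq c$ show that $T^0(A/I^e)$ is the sum of the images of $T^0(I^a/I^e)$ and $T^0(A/I^{e+1})$. So the image of $T^0(A/I^e)$ in $T^0(A/I^a)$ is independent of $e \geq N$. Comparing $e = N$ with $e = b$ gives $\partial_0 = 0$.

Finally, the exact sequence
$$
0 \to P^{(a)}_n \to \cdots \to P^{(a)}_1 \to A \to A/I^a \to 0
$$
maps both to the sequence defining $\kappa$ and to $0 \to C_n \to \cdots \to C_1 \to A/I^b \to A/I^a \to 0$. Therefore, after we push out $\xi_{n-1}$ along $M_n \cong I^{a-n}/I^{b-n} \subset A/I^{b-n}$, the product of the $\xi_j$ is $\theta_{N,b-n}$. The pushout preserves the vanishing of $\partial_{n-1}$.
\end{proof}

The first application is to the category $\Perf_{\mathfrak{m}}(R)$ of perfect complexes with finite length cohomology over a local ring $(R, \mathfrak{m})$.

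\begin{prop}
\label{prop-local}
For any Noetherian local ring $(R, \mathfrak{m})$ we have $\Ndim(\Perf_{\mathfrak{m}}(R)) \geq \dim(R)$.
\end{prop}

\begin{proof}
We detect a nonzero composition by a monomial in a system of parameters, as is done for Rouquier dimension in \cite{Mif26}. We may assume $n = \dim(R) \geq 1$. Let $t_1, \dots, t_n$ be a system of parameters. The module $H^n_{\mathfrak{m}}(R)$ is nonzero by Grothendieck's nonvanishing theorem, and it is generated by the \v{C}ech classes $(t_1 \cdots t_n)^{-e}$. Replacing the $t_l$ by powers, we may assume the class with $e = 1$ is nonzero, that is,
\begin{equation}
\label{equation-monomial}
(t_1 \cdots t_n)^{N-1} \notin (t_1^N, \dots, t_n^N)R \quad \text{for all } N \geq 1.
\end{equation}
Let $A = \mathbf{Z}[t_1, \dots, t_n]$ be the polynomial ring and $\Phi = R \otimes^{\mathbf{L}}_A -$. Then $\Phi(A_0)$ is a Koszul complex and lies in $\Perf_{\mathfrak{m}}(R)$. Take $S = \{\Phi(A_0)[j]\}_{0 \leq j \leq n}$. Given any cohomological functor $H$ to a Noetherian abelian category, apply Lemma \ref{lemma-key} to $T^i(M) = H(\Phi(M)[i])$. We find $N$ and $b \geq nN$ such that $\Phi(\theta_{N,b})$ is a composition of $n$ $H$-ghosts in $[S]$.

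It remains to see that $\Phi(\theta_{N,b}) \neq 0$. The ideal $J = (t_1^N, \dots, t_n^N)$ of $A$ satisfies $I^b \subset J \subset I^N$, so we can form the composition
$$
\Phi(A/J) \to \Phi(A/I^N) \xrightarrow{\Phi(\theta_{N,b})} \Phi(A/I^b)[n] \to (R/JR)[n].
$$
The Koszul resolution of $A/J$ identifies the group of such maps with $R/JR$. The projection $A/J \to A_0$ lifts to a map of Koszul resolutions which is multiplication by $(t_1 \cdots t_n)^{N-1}$ on the last term. So our composition is the class of $\pm(t_1 \cdots t_n)^{N-1}$, which is nonzero by (\ref{equation-monomial}).
\end{proof}

The second application is the reason for allowing $A$ to be noncommutative. Write $\Ext^i(E,E) = \Hom(E, E[i])$. We say that an object $E$ is \emph{exterior of rank $n$ up to degree $m$} if for some field $k$ there is a homomorphism of graded rings
$$
\varphi : \Lambda = {\textstyle\bigwedge^*_k}(k^n) \to \Ext^*(E,E)
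$$
which is bijective in all degrees $<m$, including the negative ones, and injective in degree $m$. Here $k^n$ has degree one. We assume neither formality nor that the category is $k$-linear.

\begin{prop}
\label{prop-object}
Let $\mathcal{T}$ be a triangulated category containing an object $E$ which is exterior of rank $n \geq 1$ up to degree $m \geq 3$. Then $\Ndim(\mathcal{T}) \geq \min(m,n)$.
\end{prop}

\begin{proof}
We will apply Lemma \ref{lemma-key} to the ring governing the iterated self-extensions of $E$, that is, to its noncommutative deformation ring (compare \cite{Kaw18}).

For $i > j$, a map $E[i] \to E[j+1]$ is zero or invertible. So in an iterated extension of shifts of $E$, adjacent factors may be exchanged or cancelled until the shifts are nonincreasing. As $E$ has no negative self-extensions, $[E]$ is thus the heart of a bounded $t$-structure on the triangulated subcategory generated by $E$. Its objects have finite length, and $E$ is its only simple object. The natural maps from Yoneda groups
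$$
\rho^i : \Ext^i_{[E]}(M,M') \to \Hom_{\mathcal{T}}(M, M'[i])
$$
respect products and long exact sequences. They are bijective for $i \leq 1$ and injective for $i = 2$ \cite[3.1.17]{BBD}. Since $\Lambda$ has generators in degrees $\leq 1$ and relations in degrees $\leq 2$, the map $\varphi$ lifts to a homomorphism $\sigma : \Lambda \to \Ext^*_{[E]}(E,E)$. It is bijective in degrees $\leq 2$ and injective in degrees $\leq m$.

By \cite[IV.4]{Gab62}, the pro-objects of $[E]$ form the category of pseudocompact modules over a pseudocompact local ring $(A,I)$, with $E$ corresponding to $A/I = k$. Passing to pro-objects does not change Ext groups \cite[Theorem 15.3.1]{KS06}. So if $Q \to k$ is a minimal projective resolution by pseudocompact modules, then $\Ext^j_{[E]}(k,k) = \Hom_{cont}(Q_j, k)$. For $j \leq 3$ choose elements $e_J \in Q_j$, indexed by the $j$-element subsets $J$ of $\{1, \dots, n\}$, which are dual to the images under $\sigma$ of the standard basis vectors $\lambda_J$ of $\Lambda^j$. For $j \leq 2$ they form a basis of $Q_j$. Identify $Q_0$ with $A$ and put $t_l = d(e_l)$. The $t_l$ generate $I$ as a left ideal, so the monomials of length $s$ generate $I^s$. Hence $I^s$ is closed and of finite colength, and $A$ is $I$-adically complete, with the $I$-adic topology. In particular $[E]$ is the category $\mathcal{E}$ of all finite length $A$-modules.

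We check (i) by a special case of an argument of Positselski and Vishik \cite{PV95}. Write $d(e_J) = \sum a_{J,J'}e_{J'}$ with $a_{J,J'} \in I$. View the $\lambda_l$ as the basis of $\Ext^1_{\mathcal{E}}(k,k) = \Hom(I/I^2, k)$ dual to the $t_l$. The Yoneda product is computed by
$$
(\lambda_l \lambda_{J'})(e_J) = \lambda_l(a_{J,J'}),
$$
up to a sign which depends only on $|J|$ and which we absorb into the $e_J$. So if $Q'_3$ is the free module on the $e_J$ with $|J| = 3$, then
$$
Q'_3 \to Q_2 \to Q_1 \to A
$$
is a complex, exact at $Q_1$, whose matrices are the Koszul matrices modulo $I^2$. From $d^2 = 0$ we get $t_it_j - t_jt_i \in I^3$. As $k$ is central in $\Lambda$, its left and right actions on $I/I^2$ agree. Thus we have a surjection $k[t] \to \gr_I A$.

Suppose $g = \sum g_lt_l$ is a nonzero homogeneous element of the kernel, of least degree $r$. Filter the term of homological degree $j$ of our complex by its multiples by $I^{s-j}$. For $s \leq r$ and $j \geq 1$, the graded pieces are those of the Koszul complex of $k[t]$. Lift $\sum g_le_l$ to $z \in I^{r-1}Q_1$. Then $dz \in I^{r+1} = d(I^rQ_1)$, so we may choose the lift with $dz = 0$. Write $z = dw$. If $w \in I^{s-2}Q_2$ with $s < r$, then the class of $w$ in the graded piece is a Koszul cycle, hence a Koszul boundary. Subtracting a boundary from $Q'_3$ then moves $w$ into $I^{s-1}Q_2$. So we may assume $w \in I^{r-2}Q_2$. Now $\sum g_le_l$ is a boundary in the Koszul complex of $k[t]$, and therefore $g = 0$. This contradiction proves (i).

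Since $A$ is complete, the Koszul resolution over $\gr_I A$ lifts to a filtered free complex $P$ over $A$: at each stage, lift the generators of the graded kernel to cycles by successive approximation. A complete filtered complex is exact wherever its associated graded complex is, so (ii) holds. The resolution $P$ is minimal, so $\Ext^i_{\mathcal{E}}(k,k)$ has dimension $\binom{n}{i}$, and $\sigma$ is bijective in degrees $\leq m$. Consequently, for $M = M' = k$,
\begin{equation}
\label{equation-comparison}
\rho^i \text{ is bijective for } i < m \text{ and injective for } i = m.
\end{equation}
By induction on lengths and the four lemmas, (\ref{equation-comparison}) holds for all $M, M' \in \mathcal{E}$.

Next we show that $\theta_{N,b} \neq 0$ for fixed $N$ and large $b$. The associated graded complex of $\Hom_A(P,A)$ is the dual Koszul complex. So $\Ext^i_A(k,A) = 0$ for $i \neq n$, and $\Ext^n_A(k,A) \cong k$ is generated by $\kappa$. Hence $\Ext^n_A(-,A)$ is exact on $\mathcal{E}$, and $D = \Ext^n_A(A/I^N, A)$ is a right module of finite length in which $\kappa$ has nonzero image. By the horseshoe lemma, $A/I^N$ has a resolution of length $n$ by finite free modules. Thus $\Ext^n_A(A/I^N, A/I^b) = D/DI^b$, which equals $D$ for large $b$.

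Now take $S = \{E[j]\}_{0 \leq j \leq n}$, and let $H$ be any cohomological functor from $\mathcal{T}$ to a Noetherian abelian category. Lemma \ref{lemma-key} for $T^i(M) = H(M[i])$ gives sequences $\xi_0, \dots, \xi_{n-1}$ in $\mathcal{E}$ whose product is nonzero in $\Ext^n_A$, hence in $\Ext^n_{\mathcal{E}}$, and whose associated maps $M_j[j] \to M_{j+1}[j+1]$ are $H$-ghosts in $[S]$. The product of the first $\min(m,n)$ sequences is then nonzero as well. By (\ref{equation-comparison}), so is the composition of the corresponding ghosts in $\mathcal{T}$.
\end{proof}

Our two main results follow by comparing the bounds.

\begin{thm}
\label{thm-faithful}
Let $X$ be a Noetherian scheme or a complex analytic space, and let $Y$ be as in Theorem \ref{thm-upper}. If there is a faithful exact functor from $\Perf(X)$ or from $D^b_{coh}(X)$ to $D^b_{coh}(Y)$, then $\dim(X) \leq \dim(Y)$.
\end{thm}

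\begin{proof}
Let $x \in X$ be a closed point. The skyscraper functor at $x$ is exact and takes finite length $\mathcal{O}_{X,x}$-modules to coherent sheaves. It sends an object of $\Perf_{\mathfrak{m}}(\mathcal{O}_{X,x})$ to an object of $D^b_{coh}(X)$ with perfect stalks, which is a perfect complex. The resulting functor is faithful, since the stalk at $x$ is a left inverse. Proposition \ref{prop-local}, Lemma \ref{lemma-monotone} and Theorem \ref{thm-upper} give
$$
\dim(\mathcal{O}_{X,x}) \leq \Ndim(\Perf_{\mathfrak{m}}(\mathcal{O}_{X,x})) \leq \Ndim(D^b_{coh}(Y)) \leq \dim(Y).
$$
Take the supremum over $x$.
\end{proof}

Applied to the identity functor, this proof gives $\Ndim(D^b_{coh}(Y)) = \dim(Y)$. This holds over countable fields too, where the countable Rouquier dimension of a variety is zero.

\begin{remark}
Theorem \ref{thm-faithful} fails for arbitrary $Y$, even for normal surfaces. Let $n \geq 3$, and let $B$ be the homogeneous coordinate ring of a smooth curve in $\mathbf{P}^n_{\mathbf{C}}$ which is a complete intersection of hypersurfaces of degree $n+1$. Then $B$ agrees with the polynomial ring in degrees $\leq n$. So by \cite{Bei78}, $D^b_{coh}(\mathbf{P}^n)$ is the homotopy category of bounded complexes of finite sums of the graded modules $B, B(1), \dots, B(n)$. Forgetting the grading is faithful, because the degree zero part of a null-homotopy of a graded map is again a null-homotopy. We obtain a faithful exact functor $D^b_{coh}(\mathbf{P}^n) \to \Perf(\mathrm{Spec}(B))$, where $\mathrm{Spec}(B)$ is a normal surface with a single complete intersection singularity. We do not determine the largest class of singularities for which the theorem holds.
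\end{remark}

\begin{thm}
\label{thm-object}
Let $Y$ be as in Theorem \ref{thm-upper} and let $1 \leq m \leq n$. If some $E \in D^b_{coh}(Y)$ is exterior of rank $n$ up to degree $m$, then $m \leq \dim(Y)$. In particular, if $\Ext^*(E,E)$ is an exterior algebra over a field on $n$ generators of degree one, then $n \leq \dim(Y)$.
\end{thm}

\begin{proof}
For $m \geq 3$ combine Proposition \ref{prop-object} with Theorem \ref{thm-upper}. For $m \leq 2$ we may assume $\dim(Y) \leq 1$. Then $Y$ is regular, and $E$ is the direct sum of its shifted cohomology sheaves. Since $\Hom(E,E)$ is a field, $E$ is a shift of one sheaf. As $\Ext^m(E,E) \neq 0$, we get $m \leq \dim(Y)$.
\end{proof}

\begin{remark}
Taking for $E$ the image of the residue field of one closed point of $X$ recovers \cite[Theorem 2]{Ola21b}. The bound in Theorem \ref{thm-object} is attained for every pair $m \leq n$. Let $Y$ be a smooth $m$-dimensional complete intersection of ample divisors in a complex abelian variety of dimension $n$. By the Lefschetz hyperplane theorem, $\mathcal{O}_Y$ is exterior of rank $n$ up to degree $m$. Injectivity of $\varphi$ alone gives no bound at all: on $Y = \mathrm{Spec}(k)$, the algebra $\Lambda$ acts faithfully on the graded vector space $E = \Lambda$.
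\end{remark}

\end{document}
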